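\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\bproof}{\par\noindent{\bf Proof.\enspace}}
\newcommand{\eproof}{\hfill$\bullet$\par\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\td}{td}

\title{Counting the realisations of a rigid graph by their distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jackson and Owen proved that the complex realisations which share their edge
lengths with a generic realisation of a rigid graph $G$ fall into finitely many
congruence classes, and that the number $c(G)$ of classes depends only on $G$.
We prove this in a few lines, using a derivation and an automorphism of $\C$.
The proof needs no normal form for frameworks and no algebraic geometry, and it
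is valid in every dimension. We then express $c(G)$ as the degree of the field
of all squared distances over the field of squared edge lengths. This leads to
short proofs of their characterisation of the graphs with $c(G)=1$ and of their
reduction formulae for $2$-separations and $3$-edge-cuts.
\end{abstract}

\section{Introduction}

When a configuration of points is to be recovered from some of its distances, as
in the localisation of a sensor network, one needs to know how many answers are
possible. The known distances form the edges of a graph $G$. In the real plane
the number of answers can vary with the configuration, even if the configuration
is generic and $G$ is rigid. Borcea and Streinu \cite{BS} gave bounds on this
number. The graphs for which it equals one were determined through the work of
Hendrickson \cite{H}, Connelly \cite{C}, and Jackson and Jord\'an \cite{JJ}.

The main theorem of Jackson and Owen \cite[Theorem 5.6]{JO} says that the
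variation disappears over $\C$: all generic realisations of a rigid graph $G$
have the same finite number $c(G)$ of equivalent complex realisations, up to
congruence. Their proof moves frameworks into a canonical position, shows that
the remaining coordinates are generic, quotes a finiteness theorem of Owen and
Power \cite{OP}, and compares two solution sets by a field isomorphism. Each
congruence class is counted four times.

The later treatments that we know rest on the theorem that a dominant morphism
between varieties of equal dimension has generic fibres of constant finite size.
Gortler and Thurston \cite{GT} apply it to a variety of Gram matrices. Dewar and
Grasegger \cite{DG} apply it to pinned frameworks in any dimension; see also
\cite[Appendix A]{DGSTW}.

We will show that both the choice of position and the theorems on fibres can be
dispensed with. A congruence class is, by definition, a list of squared
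distances, so we work with these numbers one at a time. Rigidity makes each of
them a root of a polynomial whose coefficients depend only on the edge lengths.
This gives finiteness. The field isomorphism of \cite[Lemma 4.4]{JO}, applied to
all of $\C$ and to frameworks in arbitrary position, then gives invariance. The
whole proof consists of Lemma \ref{alg} and Theorem \ref{main}.

The rest of the paper is not needed for the main theorem. It treats the two
structural results of \cite{JO} from the same point of view. We first identify
$c(G)$ with the degree of a field extension. We next characterise the graphs
with $c(G)=1$, without quoting any theorem on global rigidity. Finally we obtain
the formulae for $2$-separations and $3$-edge-cuts by multiplying degrees.

\section{Definitions and notation}

Let $G=(V,E)$ be a simple graph with $n\geq2$ vertices. A {\em realisation} of
$G$ is a map $q:V\to\C^2$. It is {\em generic} if its $2n$ coordinates are
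algebraically independent over $\Q$. We write $(x,y)\cdot(x',y')=xx'+yy'$. For
each pair of vertices $e=uv$, whether or not it is an edge, we fix an order and
put
\[
q_e=q(u)-q(v),\qquad d_e(q)=q_e\cdot q_e .
\]
Let $d_G(q)=(d_e(q))_{e\in E}$. We call $p$ and $q$ {\em equivalent} if
$d_G(p)=d_G(q)$, and {\em congruent} if $d_e(p)=d_e(q)$ for every pair $e$.

The {\em row} of a pair $e$ at $p$ is the linear form $m\mapsto p_e\cdot m_e$ on
the space of maps $m:V\to\C^2$. The rows of the edges make up the {\em rigidity
matrix}. Its rank $r(G)$ is the same for all generic $p$ and is at most $2n-3$.
The graph is {\em rigid} if $r(G)=2n-3$. (This agrees with the definition by
continuous motions, by Asimow and Roth \cite{AR}.) The rows of the edges then
span the rows of all pairs. Thus, for $G$ rigid and $p$ generic,
\begin{equation}\label{rigid}
p_e\cdot m_e=0\text{ for all }e\in E\quad\Longrightarrow\quad
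p_e\cdot m_e=0\text{ for all pairs }e .
\end{equation}

\section{Field extensions}

All fields of numbers will be subfields of $\C$. We write $\overline k$ for the
algebraic closure of $k$ and $\td k$ for its transcendence degree over $\Q$. A
{\em derivation} is an additive map $\delta:\C\to\C$ with
$\delta(ab)=a\,\delta b+b\,\delta a$. Derivations and automorphisms are applied
to realisations coordinate by coordinate. We use two textbook consequences of
the existence of transcendence bases, see \cite[Chapters V and VIII]{La}.

\begin{itemize}
\item[(F1)] Every embedding in $\C$ of a finitely generated subfield of $\C$
extends to an automorphism of $\C$.
\item[(F2)] A derivation which vanishes on $k$ vanishes on $\overline k$. There
is such a derivation with any prescribed values on a set which is algebraically
independent over $k$.
\end{itemize}

A third fact is needed only in Section \ref{sep}. Call two finitely generated
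extensions $F,L$ of $k$ {\em independent over $k$} if the transcendence degree
of $FL$ over $k$ is the sum of those of $F$ and $L$.

\begin{itemize}
\item[(F3)] If $F,L$ are independent over $k$ and $k$ is algebraically closed in
$L$, then they are linearly disjoint over $k$ \cite[VIII, \S4]{La}. Hence
$[FL:KL]=[F:K]$ whenever $k\subseteq K\subseteq F$ and $[F:K]$ is finite.
\end{itemize}

\section{Generic frameworks}

From now on $p$ is a generic realisation of $G$. Let $K_G=\Q(d_G(p))$, and let
$F_G$ be the field generated by the numbers $d_e(p)$ for all pairs $e$ of
vertices of $G$.

\begin{lemma}\label{alg}
If $G$ is rigid, then $d_e(p)$ is algebraic over $K_G$ for every pair $e$.
\end{lemma}
\bproof Every derivation $\delta$ satisfies
\begin{equation}\label{der}
\delta\, d_e(p)=2\,p_e\cdot(\delta p)_e .
\end{equation}
If $\delta$ vanishes on $K_G$, then (\ref{rigid}) with $m=\delta p$ shows that
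$\delta\,d_e(p)=0$ for every pair $e$. By (F2), no $d_e(p)$ can be
transcendental over $K_G$. \eproof

We can already prove the main theorem.

\begin{theorem}\label{main}
Let $p$ be a generic realisation of a rigid graph $G$. Then the complex
realisations equivalent to $p$ form finitely many congruence classes, and the
number of classes does not depend on $p$.
\end{theorem}
\bproof Let $e$ be a pair of vertices. Lemma \ref{alg} gives, on clearing
denominators, a polynomial $f_e$ with rational coefficients such that
$f_e(d_G(p),T)$ is a non-zero polynomial in $T$ and
\[
f_e(d_G(p),d_e(p))=0 .
\]
This is a polynomial relation over $\Q$ between the coordinates of $p$. As $p$
is generic, it holds with any realisation $q$ in place of $p$. So if $q$ is
equivalent to $p$, then $d_e(q)$ is one of the finitely many roots of
$f_e(d_G(p),T)$. The numbers $d_e(q)$ determine the class of $q$, and hence
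there are finitely many classes.

Let $p'$ be another generic realisation. By (F1), some automorphism $\sigma$ of
$\C$ has $\sigma p=p'$. Since $d_e(\sigma q)=\sigma d_e(q)$ for all $e$ and $q$,
the map $q\mapsto\sigma q$ and its inverse preserve both equivalence and
congruence. It therefore matches the classes for $p$ with the classes for $p'$.
\eproof

Let $c(G)$ denote the number of classes. The substitution of $q$ for $p$ also
gives its value. The resulting formula is the field-theoretic form of the degree
used in \cite{GT}.

\begin{theorem}\label{degree}
If $G$ is rigid, then $c(G)=[F_G:K_G]$.
\end{theorem}
\bproof Let $q$ be equivalent to $p$. The ring homomorphism $\Q[p]\to\C$ which
sends $p$ to $q$ is the identity on $\Q[d_G(p)]$, so it extends to a
homomorphism $K_G[p]\to\C$ fixing $K_G$. By Lemma \ref{alg}, the numbers
$d_e(p)$ generate $F_G$ as a ring over $K_G$, so $F_G\subseteq K_G[p]$. We
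obtain a $K_G$-embedding $\sigma_q:F_G\to\C$ with $\sigma_qd_e(p)=d_e(q)$ for
all pairs $e$.

Clearly $\sigma_q=\sigma_{q'}$ exactly when $q$ and $q'$ are congruent. Every
$K_G$-embedding of $F_G$ extends to an automorphism $\sigma$ of $\C$, and so
equals $\sigma_q$ for $q=\sigma p$. Thus $c(G)$ is the number of
$K_G$-embeddings of $F_G$ in $\C$, which is $[F_G:K_G]$. \eproof

We record one more consequence of (\ref{der}). By (F2), $\delta p$ can be any
map $V\to\C^2$. Hence $d_e(p)$ is algebraic over $\Q(d_f(p):f\in A)$ exactly
when the row of $e$ is spanned by the rows of $A$. It follows that, for every
graph $G$,
\begin{equation}\label{td}
\td K_G=r(G)\qquad\text{and}\qquad \td F_G=2n-3 .
\end{equation}

\section{Globally rigid graphs}

A rigid graph is {\em redundantly rigid} if it stays rigid when any one edge is
deleted. The characterisation of $c(G)=1$ in \cite[Theorem 7.1]{JO} quotes
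\cite{H} for necessity and the inductive construction of \cite{JJ} for
sufficiency. Over $\R$, Tanigawa \cite{T} and Jord\'an and Vill\'anyi \cite{JV}
found shorter proofs of sufficiency. These use the theorem of Gortler, Healy and
Thurston \cite{GHT} that global rigidity is a generic property. We follow
Tanigawa's plan of deleting a vertex and joining its neighbours, but need
neither that theorem nor his analysis of edge deletions.

The first lemma is a complex form of \cite[Lemma 4.1]{T}. Its proof is a Gram
matrix version of the comparison of coefficients in \cite[Lemma 6.2]{JO}, which
goes back to \cite{JJS}. Let $G_v$ be obtained from $G-v$ by making the
neighbours of $v$ pairwise adjacent.

\begin{lemma}\label{remove}
Suppose that $v$ has degree at least three, $G-v$ is rigid and $c(G_v)=1$. Then
$c(G)=1$.
\end{lemma}
\bproof Note that $G$ is rigid. Choose distinct neighbours $a_0,a_1,a_2$ of $v$.
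For $x\in V$ put $P_x=p(x)-p(a_0)$ and
$h_x=(P_x\cdot P_{a_1},P_x\cdot P_{a_2})^T$. If $\Gamma$ is the Gram matrix of
$P_{a_1},P_{a_2}$, then
\begin{equation}\label{gram}
P_x\cdot P_y=h_x^T\Gamma^{-1}h_y\qquad(x,y\in V).
\end{equation}
Let $k$ be the algebraic closure of $\Q(p|_{V-v})$, and let $\sigma$ be an
automorphism of $\C$ fixing $K_G$. Lemma \ref{alg} for $G-v$ gives
$\sigma F_{G-v}\subseteq k$. So $\sigma\Gamma$ has entries in $k$. The entries
of $h_v$ are $\frac12(d_{va_0}(p)-d_{va_i}(p)+d_{a_0a_i}(p))$, so
$\sigma h_v=h_v+b$ with $b\in k^2$. Since $\sigma$ fixes $P_v\cdot P_v$,
\[
h_v^T\Gamma^{-1}h_v=(h_v+b)^T(\sigma\Gamma)^{-1}(h_v+b).
\]
The entries of $h_v$ are algebraically independent over $k$, as those of $p(v)$
are. Comparing quadratic terms gives $\sigma\Gamma=\Gamma$. This holds for all
$\sigma$, so $\Gamma$ has entries in $K_G$.

By varying $a_0,a_1,a_2$ we obtain $K_{G_v}\subseteq K_G$, and
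$K_{G_v}=F_{G-v}$ by Theorem \ref{degree}. Hence every $h_x$, including $h_v$,
has entries in $K_G$. Now (\ref{gram}) gives $F_G=K_G$. \eproof

We need some terminology for the matroid on $E$ defined by the rows at $p$. A
{\em circuit} is a minimal dependent set of edges, regarded as a subgraph, and
an {\em $M$-bridge} is an edge in no circuit. Lying in a common circuit
partitions the edges into {\em $M$-components}, whose ranks add up to $r(G)$
\cite{Ox}. Each $M$-bridge is an $M$-component by itself. A graph with at least
two edges, no isolated vertex and just one $M$-component is {\em $M$-connected}.

Laman's theorem \cite{L} says that a set of edges is independent if and only if
each non-empty subset $A$ has $|A|\leq2|V(A)|-3$. So a circuit $C$ has
$2|V(C)|-2$ edges, has at least four vertices, and is rigid. The union of two
rigid graphs with at least two common vertices is rigid. Hence $M$-components
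are rigid, and $M$-connected graphs are redundantly rigid.

The next lemma is known, see \cite[Section 2.2]{JV}. We prove it by the count
used for \cite[Theorem 3.2]{JJ}.

\begin{lemma}\label{count}
Suppose that $G$ is $3$-connected and that its $M$-bridges, if any, all lie in
one triangle. Then $G$ is $M$-connected.
\end{lemma}
\bproof Suppose that $G$ has $M$-components $H_1,\dots,H_s$ with $s\geq2$. Let
$H_i$ have $n_i$ vertices, of which $y_i$ lie in other $M$-components. We have
$n_i<n$, since $2n_i-3=r(H_i)<r(G)$. By $3$-connectivity, $y_i\geq3$ unless
$H_i$ is an $M$-bridge, in which case $y_i=2$. Let $b\leq3$ be the number of
$M$-bridges and $\mu(x)$ the number of $M$-components containing the vertex $x$.
Then
\[
2n-3\geq\sum_i(2n_i-3)\geq\sum_i(2n_i-y_i)-b=\sum_{x\in V}\max\{\mu(x),2\}-b .
\]
So $b=3$ and $\mu(x)\leq2$ for all $x$. But a vertex of the triangle meets two
$M$-bridges and a further edge, a contradiction. \eproof

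The vertex to be deleted is found by one step of the ear argument of
\cite[Section 5]{JJ}, applied to a maximal rigid subgraph. It need not have
degree three in $G$, and this is why no edge has to be deleted first.

\begin{lemma}\label{vertex}
Every $M$-connected graph $G$ has a vertex $v$ such that $G-v$ is rigid.
\end{lemma}
\bproof Let $H\neq G$ be a maximal rigid induced subgraph. (A single edge is
rigid, so $H$ exists.) Put $W=V\setminus V(H)$. Among the circuits with edges
both in and out of $H$, choose $C$ so that $A=C\setminus E(H)$ is minimal. As
$H\cup C$ is rigid, $W\subseteq V(C)$.

Let $B$ be a base of $E(H)$ and let $e\in A$. Both $B$ and $A$ are independent,
so a circuit in $B\cup(A-e)$ would contradict the choice of $C$. Hence
$|B|+|A|-1\leq2n-3$, that is, $|A|\leq2|W|+1$. Since $A$ is independent, at most
$2|W|-2$ of its edges have both ends in $W$. The degrees in $C$ of the vertices
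of $W$ therefore add up to at most $4|W|-1$, and some $v\in W$ has degree at
most three in $C$.

Now $C-v$ is independent and has at least $2|V(C-v)|-3$ edges, so it is rigid.
It shares an edge with $H$, so $H\cup(C-v)$ is a rigid spanning subgraph of
$G-v$. \eproof

\begin{theorem}\label{global}
A rigid graph $G$ with $n\geq4$ has $c(G)=1$ if and only if it is $3$-connected
and redundantly rigid.
\end{theorem}
\bproof We prove sufficiency by induction on $n$. If $n=4$, then $G$ is
complete. For $n\geq5$, Lemmas \ref{count} and \ref{vertex} give a vertex $v$
with $G-v$ rigid. The graph $G_v$ is $3$-connected, since a path through $v$ can
bypass $v$ in $G_v$.

Let $e$ be an edge of $G_v$ with an end outside the neighbourhood $N(v)$. Then
$G-e$ is rigid. Its rows are spanned by those of $G_v-e$ and two edges at $v$,
because these two edges and the clique on $N(v)$ form a rigid graph. So $G_v-e$
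is rigid. Thus every $M$-bridge of $G_v$ lies in the clique on $N(v)$. This
clique either is a triangle or has each edge in a copy of the circuit $K_4$. By
Lemma \ref{count}, $G_v$ is redundantly rigid. Induction and Lemma \ref{remove}
give $c(G)=1$.

For necessity we adapt the ideas of \cite{H}. Let $c(G)=1$ and take $p$ real. If
two vertices separated $G$, we could reflect one side in the line through them
and obtain a second class. So $G$ is $3$-connected.

Suppose that $G-e$ is not rigid, and put $k=K_{G-e}\subseteq\R$ and
$t_0=d_e(p)$. By (\ref{td}) and Theorem \ref{degree}, $\td k=2n-4$, $t_0$ is
transcendental over $k$, and $F_G=k(t_0)$. Fix $v_0\in V$. The Gram matrix of
the vectors $p(x)-p(v_0)$, $x\in V$, can be written as $\Gamma(t_0)$, where
$\Gamma(T)$ is a symmetric matrix over $k(T)$. Polynomial relations over $k$
which hold at $t_0$ hold identically in $T$. So, for real $t$ other than a pole,
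$\Gamma(t)$ has rank at most two, assigns squared length $t$ to $e$, and assigns
the squared lengths $d_{G-e}(p)$ to the other edges.

When $\Gamma(t)$ is also positive semidefinite, it is the Gram matrix of a real
realisation. As $G-e$ is connected, $t$ and $\Gamma(t)$ are then bounded by a
constant. It follows that there is a largest interval $[t_0,t_1]$ on which
$\Gamma$ is defined and positive semidefinite. If $\Gamma(t_1)$ had two positive
eigenvalues, they would stay positive just beyond $t_1$, and the interval could
be extended. So $\Gamma(t_1)$ has rank at most one, and $d_{G-e}(p)$ is realised
on a line with $v_0$ at the origin. This gives $2n-4=\td k\leq n-1$, contrary to
$n\geq4$. \eproof

\section{Separable graphs}\label{sep}

We now derive \cite[Theorems 8.6 and 8.9]{JO}, which reduce the computation of
$c(G)$ to $3$-connected graphs without non-trivial $3$-edge-cuts.

When both sides of a $2$-separation are rigid, we must show that the edge
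lengths determine the distance between the two separating vertices. This is
deduced in \cite{JO} from a description of the globally linked pairs in
$M$-connected graphs. Garamv\"olgyi \cite{Ga} proves it in all dimensions using
stresses. We will use the following lemma.

\begin{lemma}\label{swap}
Let $p,q$ be equivalent generic realisations of a rigid graph $G$, and let $f$
be a pair of vertices. If $t'=d_f(q)$ is algebraic over $\Q(t)$, where
$t=d_f(p)$, then $t'=t$.
\end{lemma}
\bproof Suppose that a derivation $\delta$ and a map $m:V\to\C^2$ satisfy
$p_e\cdot(\delta p)_e=q_e\cdot m_e$ for all $e\in E$. Applying $\delta$ to
$d_G(p)=d_G(q)$ gives $q_e\cdot(\delta q-m)_e=0$ for all $e\in E$. By
(\ref{rigid}) for $q$, we have $\delta t'=2\,q_f\cdot m_f$.

Choose a $2\times2$ matrix $S$ with $p_f\cdot Sq_f\neq0$, and take $\delta p=Sq$
and $m=S^Tp$. Then $\delta t'=\delta t\neq0$, so $t$ is transcendental over
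$\Q(t'-t)$ by (F2). As $\td\Q(t,t')=1$, the number $t'-t$ is algebraic over
$\Q$. Now take $\delta p=p$ and $m=q$. This gives $0=\delta(t'-t)=2(t'-t)$.
\eproof

In the two theorems below, $G_i$ has vertex set $V_i$ of size $n_i$, and we
abbreviate $K_G,F_G,K_{G_i},F_{G_i}$ to $K,F,K_1,K_2,F_1,F_2$ in the obvious
way. Note that $\Q$ is algebraically closed in every subfield of $\Q(p)$.

\begin{theorem}\label{two}
Let a rigid graph $G$ be the union of edge-disjoint subgraphs $G_1,G_2$ with
$V_1\cap V_2=\{u,v\}$ and $n_1,n_2\geq3$. Put $H_i=G_i+uv$. Then $H_1$, $H_2$
and at least one of $G_1,G_2$, say $G_1$, are rigid, and
\[
c(G)=\begin{cases}
2\,c(H_1)\,c(H_2)&\text{if $G_2$ is rigid,}\\
2\,c(G_1)\,c(H_2)&\text{otherwise.}
\end{cases}
\]
\end{theorem}
\bproof We have $r(G)=(2n_1-3)+(2n_2-3)-1$. This is at most $r(H_1)+r(H_2)-1$
and at most $r(G_1)+r(G_2)$, which proves the claims about rigidity. Put
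$t=d_{uv}(p)$. Since $K\subseteq F_1F_2$, the same equation and (\ref{td}) show
that $F_1,F_2$ are independent over $\Q(t)$.

For $x\in V$ let $P_x=p(x)-p(u)$, $\alpha_x=P_v\cdot P_x$ and
$\beta_x=\det(P_v,P_x)$. Then
$t\,P_x\cdot P_y=\alpha_x\alpha_y+\beta_x\beta_y$. So $F$ is generated by $t$,
the $\alpha_x$ and the products $\beta_x\beta_y$, and $F_i$ is generated by
those with $x,y\in V_i$. By (\ref{td}), the $2n-3$ numbers $t,\alpha_x,\beta_x$
with $x\neq u,v$ are algebraically independent. Hence $\Q(t)$ is algebraically
closed in $F$.

Choose $a\in V_1\setminus V_2$ and $b\in V_2\setminus V_1$. Then
$F=F_1F_2(\beta_a\beta_b)$ and $(\beta_a\beta_b)^2\in F_1F_2$. Changing the sign
of $\beta_x$ for all $x\in V_2$ fixes $F_1F_2$ but not $\beta_a\beta_b$, so
$[F:F_1F_2]=2$. Two applications of (F3) over $\Q(t)$ now give
\[
[F:K(t)]=2\,[F_1:K_1(t)]\,[F_2:K_2(t)]=2\,c(H_1)\,c(H_2).
\]
By Theorem \ref{degree}, it remains to find $[K(t):K]$.

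Suppose that $G_2$ is not rigid. Then $K_1(t)$ and $K_2$ are independent over
$\Q$ by (\ref{td}), and (F3) gives $[K(t):K]=[K_1(t):K_1]=c(G_1)/c(H_1)$.

Suppose that $G_2$ is rigid, and let $\sigma$ be an automorphism of $\C$ fixing
$K$. By Lemma \ref{alg}, $\sigma t$ is algebraic over both $K_1$ and $K_2$. So
it lies in $\overline{F_1}\cap\overline{F_2}$, which equals $\overline{\Q(t)}$
by independence. Lemma \ref{swap} with $q=\sigma p$ gives $\sigma t=t$. Hence
$t\in K$. \eproof

An {\em isometry} of $\C^2$ is a map $x\mapsto Sx+b$ with $S^TS=I$. If two
realisations are congruent and contain a triangle with invertible Gram matrix,
then exactly one isometry takes the first to the second. The next lemma is the
known count for the triangular prism, see \cite{BS}. We include the classical
elimination from kinematics for completeness.

\begin{lemma}\label{prism}
Let $P_1P_2P_3$ and $Q_1Q_2Q_3$ be triangles in $\C^2$ whose six squared side
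lengths, together with $r_1,r_2,r_3\in\C$, are algebraically independent over
$\Q$. Then exactly twelve isometries $g$ place $gQ_j$ at squared distance $r_j$
from $P_j$ for $j=1,2,3$.
\end{lemma}
\bproof The count is unchanged if we move either triangle by an isometry, or
apply an automorphism of $\C$ to all the data. By (F1) we may thus assume that
the twelve coordinates and $r_1,r_2,r_3$ are algebraically independent. Since we
can reflect the second triangle, it suffices to show that there are six
solutions of determinant one.

Translate the triangles so that $P_3=Q_3=0$, and use the coordinates
$(z,w)=(x+iy,x-iy)$. Squared length becomes $zw$, and
$g(z,w)=(\rho z+\xi,\rho^{-1}w+\eta)$. For $j=1,2$ write $P_j=(a_j,a_j')$,
$Q_j=(b_j,b_j')$ and
\[
A_j=\rho b_j-a_j,\quad B_j=\rho^{-1}b_j'-a_j',\quad c_j=r_j-r_3,\quad
s_j=c_j-A_jB_j .
\]
The equations are $\xi\eta=r_3$ and $B_j\xi+A_j\eta=s_j$. The two linear ones
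give $\Delta\xi=N$ and $\Delta\eta=N'$, where, in decreasing powers of $\rho$,
\begin{align*}
\Delta&=B_1A_2-B_2A_1=(a_2'b_1-a_1'b_2)\rho+\cdots,\\
N&=s_1A_2-s_2A_1=b_1b_2(a_1'-a_2')\rho^2+\cdots,\\
N'&=B_1s_2-B_2s_1=a_1'a_2'(b_1-b_2)\rho+\cdots .
\end{align*}
So $\varphi(\rho)=NN'/\Delta^2$ and $\Delta$ have simple poles at $\infty$. By
the symmetry between $z$ and $w$, they also have simple poles at $0$. In
particular $\Delta$ has two zeros, counted with multiplicity.

At a zero of $\Delta$, the vectors $(A_1,A_2)$ and $(B_1,B_2)$ are non-zero and
$c_1,c_2$ are algebraically independent over their entries, so $NN'\neq0$. Hence
no solution has $\Delta=0$, and $\varphi$ has $1+1+4=6$ poles, counted with
multiplicity. The solutions correspond to the roots of $\varphi(\rho)=r_3$.
There are six distinct roots, because $r_3$ is transcendental over the
coefficients of $\varphi$. \eproof

\begin{theorem}\label{three}
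Let a rigid graph $G$ consist of vertex-disjoint graphs $G_1,G_2$ and three
disjoint edges between them. Then $G_1,G_2$ are rigid and
$c(G)=12\,c(G_1)\,c(G_2)$.
\end{theorem}
\bproof Let $L$ be the field generated by the squared lengths of the three
edges, so that $K=K_1K_2L$. We have $\td K=(2n_1-3)+(2n_2-3)+3$. By (\ref{td}),
$G_1$ and $G_2$ are rigid, and each of $F_1,F_2,L$ is independent over $\Q$ of
the compositum of the other two. Two applications of (F3) give
$[F_1F_2L:K]=c(G_1)\,c(G_2)$.

Also $[F:F_1F_2L]=c(G^*)$, where $G^*$ is obtained from $G$ by making $V_1$ and
$V_2$ into cliques. Each class counted by $c(G^*)$ has exactly one member which
agrees with $p$ on $V_1$. On $V_2$ this member equals $gp$ for a unique isometry
$g$, and the only conditions on $g$ come from the three edges. So $c(G^*)=12$ by
Lemma \ref{prism}. \eproof

\section{Closing Remarks}

Lemma \ref{alg} and Theorems \ref{main} and \ref{degree} use rigidity only
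through (\ref{rigid}). That implication characterises generic rigidity in every
dimension, so these three results and their proofs hold unchanged in $\C^d$.

The proof of Theorem \ref{main} also shows where the real case differs.
Finiteness passes to real realisations, but an automorphism of $\C$ need not
preserve $\R$, so the bijection can take a real class to one with no real
member. We have not considered the results of \cite{JO} on non-generic
frameworks, vertex splitting, or lower bounds for the number of real
realisations.

\end{document}
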